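\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Neumann Gradient Estimate]{A Short Proof of the Gradient Estimate for Mean Curvature Equations with Neumann Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimate of Ma and Xu for the Neumann problem of the prescribed mean curvature equation. It uses one auxiliary function, which increases inward at the boundary and is strictly subharmonic on the graph wherever the gradient is large. The bound is obtained on the whole domain, without the interior gradient estimate, and needs only two derivatives of the boundary datum. The existence theorem of Ma and Xu follows.
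\end{abstract}

\maketitle

\section{Introduction}

The solvability of boundary value problems for the prescribed mean curvature equation rests on a bound for the gradient. For minimal graphs of arbitrary dimension, the interior bound is due to Bombieri, De Giorgi and Miranda \cite{BGM69}. Korevaar \cite{Kor86} and Wang \cite{Wang98} later found maximum principle proofs. We refer to Gilbarg and Trudinger \cite{GT01} for the interior theory and the Dirichlet problem.

When the contact angle is prescribed, estimates up to the boundary were proved by integral methods by Ural'tseva \cite{Ur73}, Simon and Spruck \cite{SS76} and Gerhardt \cite{Ger76}. Spruck \cite{Sp75}, Korevaar \cite{Kor88} and Lieberman \cite{Lieb88} obtained them from the maximum principle.

Lieberman \cite[p.~360]{Lieb13} asked for the corresponding estimate under a Neumann condition, and Ma and Xu \cite{MX16} proved it. They maximize a weighted logarithm of $|D(u-\psi d)|^2$ in a boundary strip, where $\psi$ is the Neumann datum and $d$ is the distance to the boundary. The argument uses the interior estimate, a long elimination of second derivatives, and a lemma on a quadratic form. Xu \cite{Xu16} gave another proof in dimensions two and three, by similar computations with the tangential gradient and with $\psi$ controlled only in $C^1$. Later work treats product manifolds \cite{XZ16}, strictly convex domains \cite{MWW18}, forced flows on nonconvex domains \cite{Jang21}, and general oblique problems \cite{Lieb20}. Recently Qiu \cite{Qiu26} proved a gradient estimate for a Robin problem of the scalar curvature equation on uniformly convex domains in $\mathbb R^3$, by a geometric computation close to the one below.

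We prove the theorem of Ma and Xu in the following form.

\begin{Thm}\label{Thm1}
Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^3$ boundary and inward unit normal $\gamma$. Put $Q=\overline\Omega\times[-M_0,M_0]$, and let $f(x,z)\in C^1(Q)$ and $\psi(x,z)\in C^2(Q)$ satisfy
\begin{equation}\label{hyp}
f_z\ge0,\qquad |f|+|f_x|\le L_1,\qquad |\psi|_{C^2(Q)}\le L_2 .
\end{equation}
If $u\in C^2(\overline\Omega)\cap C^3(\Omega)$ satisfies $|u|\le M_0$ and
\begin{align}
\operatorname{div}\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)&=f(x,u)\quad\text{in }\Omega,\label{eq}\\
\frac{\partial u}{\partial\gamma}&=\psi(x,u)\quad\text{on }\partial\Omega,\label{bc}
\end{align}
then
\[
\sup_{\overline\Omega}|Du|\le M,
\]
where $M$ depends only on $n,\Omega,M_0,L_1,L_2$.
\end{Thm}

\begin{Rem}
Theorem 1.1 of \cite{MX16} assumes $|\psi|_{C^3(Q)}\le L_2$ and bounds $|Du|$ in a strip $\{d\le\mu_0\}$. It is therefore contained in Theorem~\ref{Thm1}, for any $\mu_0$. As in \cite{MX16}, the constant does not depend on an upper bound for $f_z$.
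\end{Rem}

Here is the idea. Let $v=\sqrt{1+|Du|^2}$ and let $\nu$ be the unit normal of the graph. For a suitable weight, the Laplacian of $e^{\alpha\rho}v$ on the graph is at least a multiple of $v(1+|A|^2+f_z)$ where $v$ is large; here $A$ is the second fundamental form. For any fixed ambient vector field $Z$, the Laplacian of $\langle Z,\nu\rangle$ is only $O(1+|A|^2+f_z)$. So we may add $\langle Z,\nu\rangle$ to $e^{\alpha\rho}v$ at no cost, and we choose $Z$ to cancel $u_{\gamma\gamma}$ on the boundary.

The ingredients have the following sources. The formula for $\Delta\log v$ is classical (see \cite[Chapter 16]{GT01}). Multiplying $v$ by an exponential weight is Korevaar's device \cite{Kor86,Kor88}, and weights depending on both $u$ and $d$ appear in \cite{MX16}. Correcting the gradient to remove $u_{\gamma\gamma}$ is common to \cite{MX16,MWW18,Jang21}. The closest earlier function is that of Qiu \cite[Section 2.3]{Qiu26}, which in our notation is
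\[
\log v-\frac{\psi\,(u_\gamma-\psi)}{v^2},\qquad \psi=au .
\]
We use the same correction and the same boundary cancellation, but attach the correction to $v$ instead of $\log v$. It is then linear in $\nu$, so its Laplacian is read off from the Jacobi equation, with no cross terms to absorb. The resulting differential inequality holds wherever $v$ is large. In particular, the first order condition at the maximum point, which drives the computation in \cite{MX16,Xu16}, is never used.

As in \cite{MX16}, the estimate yields an existence theorem.

\begin{Thm}\label{Thm2}
Let $\Omega$ and $\gamma$ be as in Theorem~\ref{Thm1}, and let $\psi\in C^2(\overline\Omega)$. There is exactly one $u\in C^2(\overline\Omega)$ with
\[
\operatorname{div}\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)=u\quad\text{in }\Omega,
\qquad
\frac{\partial u}{\partial\gamma}=\psi(x)\quad\text{on }\partial\Omega .
\]
\end{Thm}

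Section 2 fixes the notation and recalls the standard formulas on a graph. Theorem~\ref{Thm1} is proved in Section 3 and Theorem~\ref{Thm2} in Section 4.

\section{Preliminaries}

The distance to $\partial\Omega$ is $C^3$ near $\partial\Omega$ \cite[Lemma 14.16]{GT01}. Multiplying it by a cutoff function, we fix $h\in C^3(\overline\Omega)$ with $Dh=\gamma$ on $\partial\Omega$. We extend $\gamma$ to $\overline\Omega$ by $\gamma=Dh$. Repeated indices are summed from $1$ to $n$.

Let $\Sigma\subset\mathbb R^{n+1}$ be the graph of $u$, and put
\[
v=\sqrt{1+|Du|^2},\qquad \nu=\frac{(-Du,1)}{v},\qquad\text{so that}\quad \langle\nu,e_{n+1}\rangle=\frac1v .
\]
Functions on $\Omega$ are identified with functions on $\Sigma$, and functions on $Q$ are evaluated at $(x,u(x))$. We write $D$ and $\overline D$ for the derivatives in $\mathbb R^n$ and $\mathbb R^{n+1}$. The symbols $\nabla$ and $\Delta$ always denote the gradient and the Laplace--Beltrami operator of $\Sigma$; they act componentwise on $\mathbb R^{n+1}$-valued maps.

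Let $\tau_1,\dots,\tau_n$ be an orthonormal frame of $\Sigma$, geodesic at a given point, and let $\nabla_i$ be differentiation along $\tau_i$. At that point the Gauss and Weingarten formulas read $\nabla_i\tau_j=A_{ij}\nu$ and $\nabla_i\nu=-A_{ij}\tau_j$, and \eqref{eq} says that $A_{ii}=f$. The Codazzi equations give $\nabla_iA_{ij}=\nabla_jf$. Hence we have the Jacobi equation
\begin{equation}\label{jacobi}
\Delta\nu=-|A|^2\nu-\nabla f .
\end{equation}
Its last component is $\Delta(1/v)=-|A|^2/v-\langle\nabla f,e_{n+1}\rangle$, that is,
\begin{equation}\label{logv}
\Delta\log v=|A|^2+|\nabla\log v|^2+v\langle\nabla f,e_{n+1}\rangle .
\end{equation}

For $F\in C^1(Q)$ we have $\nabla F=\overline DF-\langle\overline DF,\nu\rangle\nu$, and so
\begin{equation}\label{vert}
\langle\nabla F,e_{n+1}\rangle=F_z-\frac{\langle\overline DF,\nu\rangle}{v}=\frac{F_x\cdot Du+F_z|Du|^2}{v^2}.
\end{equation}
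For $F\in C^2(Q)$ we have $\Delta F=\overline D^2F(\tau_i,\tau_i)+f\langle\overline DF,\nu\rangle$, and so
\begin{equation}\label{amb}
|\nabla F|+|\Delta F|\le C(n,L_1)\,|\overline DF|_{C^1(Q)} .
\end{equation}

\section{Proof of Theorem~\ref{Thm1}}

Set
\[
\rho(x,z)=z+(L_2+1)h(x),\qquad N=\gamma\cdot Du-\psi(x,u).
\]
By \eqref{hyp} and \eqref{amb} there is $C_0=C_0(n,\Omega,L_1,L_2)$ with
\[
|\Delta\rho|\le C_0,\qquad |D^2h|+|\psi_x|+|\psi_z|\le C_0 .
\]
Fix $\alpha=\alpha(C_0,L_1)>C_0$ such that
\begin{equation}\label{alpha}
\frac{\alpha^2}{8}\ge C_0\alpha+L_1+1 .
\end{equation}
Our auxiliary function is
\[
\Phi=e^{\alpha\rho}\Big(v-\frac{\psi N}{v}\Big)\in C^1(\overline\Omega)\cap C^2(\Omega).
\]
Since $-N/v=\langle(\gamma,\psi),\nu\rangle$, it can be written as
\begin{equation}\label{split}
\Phi=U+\langle Z,\nu\rangle,\qquad U=e^{\alpha\rho}v,\qquad Z=e^{\alpha\rho}\,(\psi\gamma,\psi^2).
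\end{equation}
The field $Z\in C^2(Q;\mathbb R^{n+1})$ does not depend on $u$, and its $C^2$ norm is bounded in terms of the data $n,\Omega,M_0,L_1,L_2$. Let $x_0$ be a maximum point of $\Phi$ in $\overline\Omega$.

\medskip
\noindent{\bf Case 1: $x_0\in\partial\Omega$.} We show that this case does not occur. Since $N=0$ on $\partial\Omega$, we have $DN=N_\gamma\gamma$ there, and thus $Du\cdot DN=\psi N_\gamma$. On the other hand, differentiating the definition of $N$ gives
\[
Du\cdot DN=vv_\gamma+h_{ij}u_iu_j-\psi_x\cdot Du-\psi_z|Du|^2 .
\]
Therefore $vv_\gamma-\psi N_\gamma\ge-C_0v^2$ on $\partial\Omega$. The inward derivative of $\rho(x,u(x))$ is $\psi+L_2+1\ge1$. Using $N=0$ once more, we get
\[
\Phi_\gamma=e^{\alpha\rho}\Big(\alpha(\psi+L_2+1)v+\frac{vv_\gamma-\psi N_\gamma}{v}\Big)\ge(\alpha-C_0)\,U>0 ,
\]
which is impossible at a maximum point.

\medskip
\noindent{\bf Case 2: $x_0\in\Omega$.} Let $v_0=2\max_Q|\overline D\rho|\ge2$, and consider any point of $\Omega$ where $v\ge v_0$. There $|Du|^2\ge v$, and \eqref{vert}, applied to $\rho$ and to $f$, gives
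\begin{equation}\label{two}
|\nabla\rho|\ge\langle\nabla\rho,e_{n+1}\rangle\ge1-\frac{|\overline D\rho|}{v}\ge\frac12,
\qquad
v\langle\nabla f,e_{n+1}\rangle\ge f_z-L_1 .
\end{equation}
Now use \eqref{logv}, the inequality $|a|^2+|a+b|^2\ge\frac12|b|^2$, and then \eqref{two} and \eqref{alpha}:
\begin{align*}
\frac{\Delta U}{U}&=\Delta\log U+|\nabla\log U|^2\\
&=|A|^2+v\langle\nabla f,e_{n+1}\rangle+\alpha\Delta\rho+|\nabla\log v|^2+|\nabla\log v+\alpha\nabla\rho|^2\\
&\ge|A|^2+f_z-L_1-C_0\alpha+\frac{\alpha^2}{8}\\
&\ge1+|A|^2+f_z .
\end{align*}
By Lemma~\ref{Lem} below, $|\Delta\langle Z,\nu\rangle|\le C_1(1+|A|^2+f_z)$, where $C_1$ depends only on the data. Hence
\begin{equation}\label{sub}
\Delta\Phi\ge(U-C_1)(1+|A|^2+f_z)\qquad\text{wherever } v\ge v_0 .
\end{equation}
Since $\Delta\Phi(x_0)\le0$, either $v(x_0)<v_0$ or $U(x_0)\le C_1$. In both cases $U(x_0)\le C_1+v_0\max_Qe^{\alpha\rho}$. By \eqref{split} and $\Phi\le\Phi(x_0)$, we conclude that on all of $\overline\Omega$
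\begin{equation}\label{final}
e^{\alpha\rho}v\le C_1+v_0\max_Qe^{\alpha\rho}+2\max_Q|Z| .
\end{equation}
As $|\rho|\le M_0+(L_2+1)\max|h|$, this is the required bound.\qed

\medskip
It remains to estimate the correction term.

\begin{Lem}\label{Lem}
Every $Z\in C^2(Q;\mathbb R^{n+1})$ satisfies
\[
|\Delta\langle Z,\nu\rangle|\le C(n,L_1)\,|Z|_{C^2(Q)}\,(1+|A|^2+f_z).
\]
\end{Lem}

\begin{proof}
By the product rule and \eqref{jacobi},
\[
\Delta\langle Z,\nu\rangle=\langle\Delta Z,\nu\rangle-2A_{ij}\langle\nabla_iZ,\tau_j\rangle-|A|^2\langle Z,\nu\rangle-\langle Z,\nabla f\rangle .
\]
Apply \eqref{amb} to the components of $Z$, and use $2|A|\le1+|A|^2$ and $|\nabla f|\le L_1+f_z$.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}

We follow the continuity argument of \cite{SS76,MX16}. For $t\in[0,1]$ consider
\begin{equation}\label{family}
a^{ij}(Du)u_{ij}=u\quad\text{in }\Omega,\qquad u_\gamma=t\psi\quad\text{on }\partial\Omega,
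\end{equation}
where $a^{ij}(Du)=v^{-1}(\delta_{ij}-u_iu_j/v^2)$ has eigenvalues in $(0,1]$. Let $u\in C^2(\overline\Omega)$ be a solution. By interior regularity, $u\in C^3(\Omega)$.

Put $K=1+\max|\psi|$. The function $u+Kh$ has positive inward derivative on $\partial\Omega$, so its maximum is attained in $\Omega$. At the maximum point, $u=a^{ij}u_{ij}\le-Ka^{ij}h_{ij}$. The same argument applies to $-u$, and we obtain
\[
|u|\le nK\max|D^2h|+2K\max|h|\quad\text{on }\overline\Omega .
\]
Theorem~\ref{Thm1}, with $f(x,z)=z$, now bounds $|u|_{C^1(\overline\Omega)}$ independently of $t$. In particular, \eqref{family} is uniformly elliptic along its solutions.

We use two standard results for bounded $C^3$ domains.
\begin{enumerate}
\item[(a)] For $C^2(\overline\Omega)$ solutions of a quasilinear elliptic equation with smooth coefficients and $C^2$ Neumann data, a $C^1(\overline\Omega)$ bound implies a $C^{1,\beta}(\overline\Omega)$ bound. The new bound and the exponent $\beta\in(0,1)$ depend only on the $C^1$ bound and the data \cite[Chapter 10]{LU68}.
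\item[(b)] If $L=a^{ij}D_{ij}+b^iD_i-1$ is uniformly elliptic with coefficients in $C^\beta(\overline\Omega)$, then $w\mapsto(Lw,w_\gamma)$ is an isomorphism from $C^{2,\beta}(\overline\Omega)$ onto $C^\beta(\overline\Omega)\times C^{1,\beta}(\partial\Omega)$. Moreover,
\[
|w|_{C^{2,\beta}}\le C\big(|w|_{C^0}+|Lw|_{C^\beta}+|w_\gamma|_{C^{1,\beta}}\big),
\]
where $C$ depends only on $n,\beta,\Omega$, the ellipticity and the $C^\beta$ norms of the coefficients \cite[Section 6.7]{GT01}.
\end{enumerate}

Fix the exponent $\beta$ given by (a), and let $T$ be the set of $t\in[0,1]$ for which \eqref{family} has a solution in $C^{2,\beta}(\overline\Omega)$. The solution $u=0$ shows that $0\in T$. By (a) and (b), the solutions are uniformly bounded in $C^{2,\beta}(\overline\Omega)$, so $T$ is closed. The linearization of \eqref{family} has the form in (b), so $T$ is open by the implicit function theorem. Thus $1\in T$.

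Finally, the difference $w$ of two solutions satisfies a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i-w=0$ with bounded coefficients, and $w_\gamma=0$ on $\partial\Omega$. The strong maximum principle and the Hopf lemma give $w=0$.\qed

\begin{Rem}
The constants $C_0$, $\alpha$ and $v_0$ of Section 3 do not depend on $M_0$, and $|Z|_{C^2(Q)}\le Ce^{\alpha M_0}$. So \eqref{final} gives Theorem~\ref{Thm1} in the form
\[
\sup_{\overline\Omega}|Du|\le Ce^{2\alpha M_0},
\]
where $C$ and $\alpha$ depend only on $n,\Omega,L_1,L_2$.
\end{Rem}

\end{document}
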